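\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IT}{\mathbb T}
\newcommand{\IE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bi}{\mathbf 1}

\title{Banach fractals, their Hilbert and Euclidean metrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

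\begin{abstract}
We prove that the attractor of any finite system of Banach contractions of a complete metric space is homeomorphic to the attractor of such a system on the Hilbert space. On the other hand, we construct a one-dimensional attractor which is not homeomorphic to the attractor of any system of contractions, even weak ones, on a Euclidean space or on a doubling metric space. This solves a problem of Banakh, Nowak and Strobin.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we compare the attractors that occur in general metric spaces with those that occur in Hilbert and Euclidean spaces. Our terminology follows \cite{BKNNS} and \cite{BNS}.

A {\em function system} on a space $X$ is a finite set $\F$ of continuous maps $X\to X$. For $n\in\w=\{0,1,\dots\}$ its power $\F^n$ consists of the compositions of $n$ maps from $\F$. We put $\F^{<\w}=\bigcup_{n\in\w}\F^n$ and $\F(A)=\bigcup_{f\in\F}f(A)$ for $A\subset X$. A function system $\F$ on a compact metric space $(X,d)$ is
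\begin{itemize}
\item {\em Banach contracting} if each $f\in\F$ has Lipschitz constant $\Lip(f)<1$;
\item {\em Edelstein} (or {\em weakly}) {\em contracting} if each $f\in\F$ strictly decreases all positive distances;
\item {\em topologically contracting} if $\max_{f\in\F^n}\diam f(X)\to0$ as $n\to\infty$.
\end{itemize}
Each of these properties implies the next one (see \cite[Theorem 5.8]{BKNNS}), and the last depends only on the topology of $X$. A topologically contracting system with $\F(X)=X$ will be called a {\em fractal structure} on $X$. If it is Banach contracting, then the pair $(X,\F)$ is a {\em metric fractal}. A metric is {\em admissible} if it generates the given topology.

By a theorem of Hutchinson \cite{Hut}, a finite system $\F$ of Banach contractions of a complete metric space has a unique {\em attractor}, that is, a non-empty compact set $K$ with $\F(K)=K$. A compact metrizable space is called
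\begin{itemize}
\item a {\em Euclidean fractal} if it is homeomorphic to such an attractor in some $\IR^n$;
\item a {\em Hilbert fractal} if it is homeomorphic to such an attractor in $\ell_2$;
\item a {\em Banach fractal} if it is homeomorphic to such an attractor in some complete metric space;
\item a {\em topological fractal} if it has a fractal structure.
\end{itemize}
Thus we have the implications
\smallskip

\centerline{Euclidean fractal $\Ra$ Hilbert fractal $\Ra$ Banach fractal $\Ra$ topological fractal.}
\medskip

The topological study of attractors goes back to Hata \cite{Ha}. Kameyama \cite{Kam} found a fractal structure which no admissible metric makes Banach contracting, and the last implication above cannot be reversed by \cite{BN} and \cite{NS}. In the positive direction, Banakh, Kubi\'s, Novosad, Nowak and Strobin \cite{BKNNS}, and independently Miculescu and Mihail \cite{MM}, proved that every fractal structure is Edelstein contracting for a suitable admissible metric.

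These metrization results do not say in which ambient space the new metric can be realized. Every metric fractal has a copy in the Urysohn space \cite{BS} and in the Banach spaces $C[0,1]$, $\ell_\infty$ and $c_0$ \cite{BNS}, but the proofs rest on universality properties which $\ell_2$ does not have. Zero-dimensional Banach fractals are Euclidean \cite{N}, \cite{BNS}, and so are all finite-dimensional compacta with an uncountable zero-dimensional open subset \cite{DH}, \cite{BNS}. The closest general result involves {\em doubling} metric spaces. These are the spaces for which there is an integer $D$ (a {\em doubling constant}) such that every set of diameter $\le t$ is a union of $D$ sets of diameter $\le t/2$. The following theorem was derived in \cite[Theorem 4.1]{BNS} from the embedding theorem of Assouad \cite{As}.

\begin{theorem}[Banakh, Nowak, Strobin]\label{t:BNS}
If $(K,\F)$ is a metric fractal and $K$ is doubling, then some power $\F^k$ is topologically conjugate to a system of Banach contractions of a Euclidean space, restricted to its attractor.
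\end{theorem}

Its authors asked in \cite[Problem 4.3]{BNS} whether every metric fractal is homeomorphic to a doubling one. Equivalently, is every Banach fractal Euclidean? This question is the motivation for our work, in which we decide whether each of the first two implications above can be reversed.

Our first main result is Theorem~\ref{t:Hilbert}, which implies that {\em every Banach fractal is a Hilbert fractal}. More precisely, for any metric fractal $(K,\F)$ there is a bi-H\"older embedding of $K$ into $\ell_2$ under which all high powers of $\F$ become Banach contracting. Theorem~\ref{t:torus} shows that the passage to a power cannot be avoided, either here or in Theorem~\ref{t:BNS}.

Our second main result is Theorem~\ref{t:main}, which gives {\em a one-dimensional Banach fractal $X$ that is not Euclidean}. In fact, no fractal structure on $X$ consists of maps which are Lipschitz for an admissible doubling metric. Here both the metric and the maps are allowed to vary, so the proof has two parts. In Section~\ref{s:doubling} we find a single function system which cannot be made Lipschitz by a doubling metric. In Section~\ref{s:rigid} we encode an arbitrary metric fractal $(K,\F)$ in the topology of a Banach fractal $X$, in such a way that every fractal structure on $X$ has to reproduce $\F$. The two parts are combined in Section~\ref{s:main}. Hilbert metrization is treated in Section~\ref{s:Hilbert}, and the short Section~\ref{s:outside} answers the closing problem of \cite{BKNNS}.

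\section{Hilbert metrization of Banach contracting function systems}\label{s:Hilbert}

In this section we prove that the Hilbert space contains a model of every Banach fractal.

\subsection{Constructing Hilbert metrics from measures}
Assouad's theorem embeds the power $d^\alpha$, $0<\alpha<1$, of a doubling metric $d$. We shall replace this power by a function of the distance that depends on a measure, and then no doubling condition is needed. Deformations of metrics by doubling measures are familiar from \cite{DS}. The use of measures of balls to weight the scales of an embedding is the idea behind the measured descent of \cite{KLMN}.

Let $(K,d)$ be a compact metric space of diameter $\le1$, let $\mu$ be a Borel probability measure on $K$, and let $s\ge1$. For $x\in K$ and $t>0$ put
$$H(x,t)=\Big(\int_K\frac{d\mu(z)}{(t+d(x,z))^{s}}\Big)^{-1/(2s)},\qquad H(x,0)=\lim_{t\to0}H(x,t).$$
Comparing the integrands, we get for $0<t\le t'$ and $x,y\in K$
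\begin{gather}
\sqrt t\le H(x,t)\le H(x,t')\le\sqrt{t'/t}\;H(x,t),\label{e:H1}\\
H(y,t)\le\sqrt{1+d(x,y)/t}\;H(x,t).\label{e:H2}
\end{gather}

\begin{proposition}\label{p:embed}
If $H(x,0)=0$ for all $x\in K$, then there is a map $\Phi:K\to\ell_2$ such that
$$C^{-1}H(x,d(x,y))\le\|\Phi(x)-\Phi(y)\|^2\le C\,H(x,d(x,y))\quad\mbox{for all $x,y\in K$},$$
where the constant $C$ depends only on $s$.
\end{proposition}

\begin{proof}
Endow $\Omega=(0,1]\times K$ with the measure $dt\,d\mu$ and let
$$p_x(t,z)=\tfrac12H(x,t)^{2s+1}(t+d(x,z))^{-s-1}.$$
Differentiation under the integral sign gives $\int_Kp_x(t,z)\,d\mu(z)=\partial_tH(x,t)$. Hence the integral of $p_x$ over $(0,t]\times K$ equals $H(x,t)$. We define $\Phi(x)=\sqrt{p_x}$, which is an element of the separable Hilbert space $L_2(\Omega)$. Fix distinct $x,y\in K$ and write $\delta=d(x,y)$ and $h=H(x,\delta)$. By \eqref{e:H2}, $H(y,\delta)\le2h$.
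\smallskip

We start with the upper bound. Since $(\sqrt{p_x}-\sqrt{p_y})^2\le p_x+p_y$, the region $t\le\delta$ contributes at most $3h$ to $\|\Phi(x)-\Phi(y)\|^2$. By \eqref{e:H2} and the triangle inequality, the ratio $p_y/p_x$ lies between $(1+\delta/t)^{-q}$ and $(1+\delta/t)^{q}$, where $q=2s+\frac32$. So for $t\ge\delta$ we have $(\sqrt{p_x}-\sqrt{p_y})^2\le C_1(\delta/t)^2p_x$, with $C_1$ depending only on $s$. By \eqref{e:H1}, the region $t\ge\delta$ contributes at most
$$C_1\int_\delta^\infty\frac{\delta^2}{t^2}\,\partial_tH(x,t)\,dt\le C_1\sum_{k\in\w}4^{-k}H(x,2^{k+1}\delta)\le C_1h\sum_{k\in\w}4^{-k}2^{(k+1)/2}\le3C_1h.$$

For the lower bound put $C_2=3^{s+1}$ and $\eta=(5C_2)^{-2}$. If $t\le\eta\delta$ and $d(x,z)\ge\delta/2$, then $\delta+d(x,z)\le3(t+d(x,z))$, and therefore
$$p_x(t,z)\le\tfrac12C_2\,h^{2s+1}\delta^{-1}(\delta+d(x,z))^{-s}.$$
Thus the integral of $p_x$ over the set of such pairs $(t,z)$ is at most $\frac12C_2\eta H(x,\delta)$. The same is true with $y$ in place of $x$. Now consider the set
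$$\Omega'=\{(t,z)\in\Omega:t\le\eta\delta,\ d(x,z)<\delta/2\}.$$
On $\Omega'$ we have $d(y,z)\ge\delta/2$, so $\int_{\Omega'}p_y\le C_2\eta h$. On the other hand, by \eqref{e:H1},
$$\int_{\Omega'}p_x\ge H(x,\eta\delta)-C_2\eta h\ge(\sqrt\eta-C_2\eta)h=4C_2\eta h.$$
The triangle inequality in $L_2(\Omega')$ yields $\|\Phi(x)-\Phi(y)\|^2\ge C_2\eta h$.
\end{proof}

\subsection{Metrization of powers of function systems}
We shall use two classical facts. Every metric fractal $(K,\F)$ carries a Borel probability measure $\mu$ such that $\mu=|\F|^{-1}\sum_{f\in\F}\mu\circ f^{-1}$; see \cite{Hut}. By Kirszbraun's Theorem \cite[1.12]{BL}, a Lipschitz map from a subset of $\ell_2$ to $\ell_2$ extends to the whole space with the same Lipschitz constant.

\begin{theorem}\label{t:Hilbert}
For every metric fractal $(K,\F)$ there are an embedding $\Phi:K\to\ell_2$ and positive constants $C$ and $\theta<1$ such that
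\begin{enumerate}
\item $\Phi$ and $\Phi^{-1}$ are H\"older maps;
\item for every $k\in\IN$ and $f\in\F^k$ the map $\Phi\circ f\circ\Phi^{-1}$ extends to a self-map of $\ell_2$ with Lipschitz constant $\le C\theta^k$.
\end{enumerate}
In particular, every Banach fractal is a Hilbert fractal.
\end{theorem}

\begin{proof}
We may assume that $\diam K\le1$. Let $N=|\F|$, choose $\lambda\in(0,1)$ with $\Lip(f)\le\lambda$ for all $f\in\F$, and take $s\ge1$ so large that $\kappa=(N\lambda^s)^{1/(2s)}<1$. Define $H$ using $s$ and the above measure $\mu$. For $f\in\F$ we have $\mu\ge\frac1N\mu\circ f^{-1}$, and hence
$$\int\frac{d\mu(z)}{(\lambda t+d(f(x),z))^s}\ge\frac1N\int\frac{d\mu(z)}{(\lambda t+d(f(x),f(z)))^s}\ge\frac1{N\lambda^s}\int\frac{d\mu(z)}{(t+d(x,z))^s}.$$
By induction,
\begin{equation}\label{e:H3}
H(f(x),\lambda^kt)\le\kappa^kH(x,t)\quad\mbox{for all $f\in\F^k$}.
\end{equation}
Since $\F^k(K)=K$ and $H(\cdot,1)\le\sqrt2$, it follows that $H(x,\lambda^k)\le\sqrt2\,\kappa^k$ for all $x\in K$. Consequently,
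$$\sqrt t\le H(x,t)\le\sqrt2\,\kappa^{-1}t^{\ln\kappa/\ln\lambda}\quad\mbox{for $0<t\le1$}.$$
So Proposition~\ref{p:embed} applies, and the map $\Phi$ which it provides satisfies (1). For $f\in\F^k$ the inequality \eqref{e:H3} gives
$$\|\Phi(f(x))-\Phi(f(y))\|^2\le C\,H(f(x),\lambda^kd(x,y))\le C^2\kappa^k\|\Phi(x)-\Phi(y)\|^2.$$
Kirszbraun's Theorem now yields (2) with $\theta=\sqrt\kappa$. If $C\theta^k<1$, then the extended maps are Banach contractions of $\ell_2$ with attractor $\Phi(K)$.
\end{proof}

\subsection{A function system on the torus}
Now we show that the system $\F$ itself need not have a Hilbert model. The argument compares coordinate directions with diagonal ones, as in the metric cotype inequality of Mendel and Naor \cite{MN}, and uses averaging over translations as in \cite{AMM}. We need such a comparison without any loss in the constant, and we obtain it by choosing a step of random length.

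In this subsection $|\cdot|$ is the Euclidean norm and $\|\cdot\|_\infty$ is the maximum norm on $\IR^n$. The latter induces a metric on the torus $\IT^n=\IR^n/\IZ^n$. Let $\varphi(u)=(1+u^2)^{-1/4}$, and let $\e$ be a random vector uniformly distributed in $[-1,1]^n$.

\begin{lemma}\label{l:cube}
There is $c>0$, independent of $n$, such that $\IE\,\varphi(\langle\xi,\e\rangle)\le\varphi(c|\xi|)$ for all $\xi\in\IR^n$.
\end{lemma}

\begin{proof}
By Ball's theorem \cite{Ball}, hyperplane sections of a unit cube have volume at most $\sqrt2$. So for $\xi\ne0$ the variable $\langle\xi,\e\rangle/|\xi|$ has density at most $1$. As $\varphi$ is even and decreases on $[0,\infty)$, we get $\IE\,\varphi(\langle\xi,\e\rangle)\le m(|\xi|)$, where $m(u)=\int_0^1\varphi(ut/2)\,dt$. The continuous function $m$ satisfies $0<m(u)<1$ and $m(u)\le\sqrt{8/u}$ for $u>0$, and $m(u)=1-u^2/48+O(u^4)$ near zero. Hence $(m(u)^{-4}-1)/u^2$ has a positive infimum $c^2$ on $(0,\infty)$, and then $m(u)\le\varphi(cu)$.
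\end{proof}

\begin{theorem}\label{t:torus}
For every sufficiently large $n$ the torus $\IT^n$ has a Banach contracting fractal structure $\F$ with the following property. If $\Phi:\IT^n\to\ell_2$ is continuous and
$$\|\Phi(f(x))-\Phi(f(y))\|\le\|\Phi(x)-\Phi(y)\|\quad\mbox{for all $f\in\F$ and $x,y\in\IT^n$},$$
then $\Phi$ is constant.
\end{theorem}

\begin{proof}
Take $n$ with $3/\sqrt n<c$. Call a matrix {\em suitable} if it is rational, invertible, and has operator norm $<1$ with respect to $\|\cdot\|_\infty$. Given $v$ with $\|v\|_\infty=1$ and $j\le n$, the matrix with $j$th column $v/2$ and zero other columns has norm $\frac12$ and sends the vector $2e_j$ to $v$. Perturb its other columns to make it invertible, and then all its entries to make it rational. We get a suitable matrix $A$ with $|A^{-1}v-2e_j|<1/\sqrt n$. By compactness and homogeneity, there is a finite list $\mathcal A$ of suitable matrices such that for all $v\ne0$ and $j\le n$ some $A\in\mathcal A$ satisfies
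$$\big|A^{-1}v-2\|v\|_\infty e_j\big|<\|v\|_\infty/\sqrt n.$$
Put $z_j(v)=A^{-1}v$ for the first such $A$. For $0<\|v\|_\infty\le1$ we have $\|z_j(v)\|_\infty\le3$, and $\frac1n\sum_j\langle\xi,z_j(v)\rangle^2\le9|\xi|^2/n$ for all $\xi\in\IR^n$. Since $\varphi(u)$ is a convex decreasing function of $u^2$,
\begin{equation}\label{e:Jensen}
\frac1n\sum_{j=1}^n\varphi(\langle\xi,z_j(v)\rangle)\ge\varphi(3|\xi|/\sqrt n).
\end{equation}

Choose $q\in\IN$ such that the matrices $qA$, $A\in\mathcal A$, have integer entries. Applying a triangular wave in each coordinate, we get a $1$-Lipschitz map $\zeta:\IT^n\to(\IR^n,\|\cdot\|_\infty)$ with $\zeta(v)=v$ for $\|v\|_\infty\le\frac14$. Let $\F$ consist of the Banach contractions
$$x\mapsto qAy_0+A\zeta(x-qy_0),\qquad A\in\mathcal A,\ \ y_0\in\tfrac1{8q}\IZ^n/\IZ^n.$$
For any $y\in\IT^n$ and $A\in\mathcal A$, the map $f\in\F$ corresponding to a nearest point $y_0$ satisfies
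\begin{equation}\label{e:branch}
f(qy+v)=qAy+Av\quad\mbox{whenever $\|v\|_\infty\le\tfrac18$}.
\end{equation}
The endomorphisms $y\mapsto qy$ and $y\mapsto qAy$ of $\IT^n$ are surjective and preserve the Haar measure. In particular, $\F(\IT^n)=\IT^n$.

Let $\Phi$ be as in the statement. By Parseval's identity,
$$\psi(v):=\int_{\IT^n}\|\Phi(y+v)-\Phi(y)\|^2dy=\sum_{\xi\in2\pi\IZ^n}\nu_\xi\,(1-\cos\langle\xi,v\rangle),$$
where the numbers $\nu_\xi=2\|\widehat\Phi(\xi)\|^2$ have a finite sum. By \eqref{e:branch}, $\psi(Av)\le\psi(v)$ for $A\in\mathcal A$ and $\|v\|_\infty\le\frac18$.

Let $\tau$ be the difference of two independent Gamma variables with shape $\frac14$ and scale $1$. It has characteristic function $\varphi$ and finite moments of all orders. Let $j$ be uniform in $\{1,\dots,n\}$, with $\tau,j,\e$ independent. For $r>0$ put
$$\Delta(r)=\IE\big(\psi(r\tau\e)-\psi(r\tau z_j(\e))\big).$$
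The difference under the expectation is bounded, and it is non-positive when $24r|\tau|\le1$. So $\Delta(r)\le C'r^4$ for some constant $C'$. On the other hand, Lemma~\ref{l:cube} and \eqref{e:Jensen} give
$$\Delta(r)=\sum_\xi\nu_\xi\,\IE\big(\varphi(r\langle\xi,z_j(\e)\rangle)-\varphi(r\langle\xi,\e\rangle)\big)\ge\sum_\xi\nu_\xi\big(\varphi(3r|\xi|/\sqrt n)-\varphi(cr|\xi|)\big).$$
All terms of the last sum are non-negative, and a term with $\xi\neq0$ and $\nu_\xi>0$ would be of order $r^2$ as $r\to0$. Hence $\nu_\xi=0$ for $\xi\ne0$, and $\Phi$ is constant.
\end{proof}

\section{Function systems on doubling spaces}\label{s:doubling}

In this section we construct a metric fractal whose maps are not all Lipschitz for any admissible doubling metric. It consists of an interval and a sequence of isolated points, on which the maps act like an expander. The first lemma is proved by the usual counting argument for expanders, going back to Pinsker \cite{Pin}.

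For $j\in\IN$ let
$$S_j=\{0,1\}^{j^2},\qquad R_j=\{0,1\}\times S_{j+1},\qquad I_j=\{0,1,2,3\}^{2j},\qquad Q_j=2^{j^2-j}.$$

\begin{lemma}\label{l:random}
There is $j_0$ such that for every $j\ge j_0$ there are maps $\varphi_i:S_j\to R_j$, $i\in I_j$, with the following property. If disjoint, possibly empty, sets $P_1,\dots,P_{Q_j}\subset S_j$ cover at least half of $S_j$, and each of the sets $E,E'\subset R_j$ has at least $|R_j|/j$ elements, then some set $\varphi_i(P_q)$ meets both $E$ and $E'$.
\end{lemma}

\begin{proof}
Choose all values $\varphi_i(\ell)$ independently and uniformly. A failure is witnessed by the sets $P_q,E,E'$ and by a choice, for each pair $(i,q)$, of one of the sets $E,E'$ which is missed by $\varphi_i(P_q)$. The number of possible witnesses is at most
$$(Q_j+1)^{|S_j|}\cdot4^{|R_j|}\cdot2^{|I_j|Q_j}\le\exp\big(2^{j^2}(j^2+2^{2j+3}+2^{3j})\big).$$
Each of them is valid with probability at most
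$$(1-1/j)^{|I_j||S_j|/2}\le\exp\big(-2^{j^2}\cdot2^{4j}/(2j)\big).$$
For large $j$ the product of these two bounds is less than $1$.
\end{proof}

\begin{lemma}\label{l:conc}
Let $R$ be a finite metric space with doubling constant $D$, and let $r>0$ and $0<\alpha\le1/(3D^3)$. Assume that any two subsets of $R$ of cardinality $\ge\alpha|R|$ are at distance $\le r$. Then $R$ has a subset of diameter $\le4r$ and cardinality $>(1-\alpha)|R|$.
\end{lemma}

\begin{proof}
Take a maximal set of points with pairwise distances $>r$, call them centers, and partition $R$ into parts by assigning each point to a nearest center. A closed ball of radius $3r$ contains at most $D^3$ centers. So the parts can be colored with $D^3$ colors in such a way that distinct centers of the same color are more than $3r$ apart. Distinct parts of the same color are then more than $r$ apart.

Some color occupies at least $3\alpha|R|$ points. If all parts had cardinality $<\alpha|R|$, we could divide the parts of this color into two groups, each covering at least $\alpha|R|$ points, contrary to the assumption. Hence some part $P$ has cardinality $\ge\alpha|R|$. By the assumption again, fewer than $\alpha|R|$ points are at distance $>r$ from $P$. The remaining points form the required set.
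\end{proof}

\begin{theorem}\label{t:K}
There is a one-dimensional metric fractal $(K,\F)$ such that no admissible doubling metric on $K$ makes all maps of $\F$ Lipschitz.
\end{theorem}

\begin{proof}
Write $L=\{0,1,2,3\}$ and let
$$K=[0,1]\sqcup\{(m,k,\ell):m\in\w,\ k\in\{0,\dots,4^m\},\ \ell\in L^m\}.$$
Define the position and the height of a point by $x(m,k,\ell)=k4^{-m}$ and $h(m,k,\ell)=4^{-m}$, and by $x(t)=t$ and $h(t)=0$ for $t\in[0,1]$. The formula
$$d(z,z')=\max\{|x(z)-x(z')|,h(z),h(z')\}\quad\mbox{for $z\ne z'$}$$
turns $K$ into a compact metric space. It is the union of an interval and a countable set, so $\dim K=1$.

Fix maps $\theta_m:L^m\to\{0,1\}\times L^{m+1}$, $m\in\w$, subject only to the condition
$$\theta_{j^2+2j}(i\ell)=\varphi_i(\ell)\quad\mbox{for $j\ge j_0$, $i\in I_j$, $\ell\in S_j$},$$
where $i\ell$ is the concatenation. For $a,c\in L$ define self-maps $f_{a,c}$ and $g_a$ of $K$. Both act on $[0,1]$ by $t\mapsto(t+a)/4$, and
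\begin{align*}
f_{a,c}(m,k,\ell)&=(m+1,\ k+a4^m,\ c\ell),\\
g_a(m,k,\ell)&=(m+1,\ \min\{k+a4^m+e,4^{m+1}\},\ \ell'),\quad\mbox{where $(e,\ell')=\theta_m(\ell)$}.
\end{align*}
Each of these maps $f$ satisfies $h(f(z))=h(z)/4$ and $0\le x(f(z))-(x(z)+a)/4\le h(z)/4$, so $\Lip(f)\le\frac12$. Their images cover $K$ except for the two points with $m=0$. Adding two constant maps, we get a Banach contracting fractal structure $\F$ on $K$.
\smallskip

Suppose that $\rho$ is an admissible metric on $K$ with doubling constant $D\ge2$, for which all maps of $\F$ have Lipschitz constant at most $\Lambda\ge1$. From now on diameters refer to $\rho$. Put $j_1=\max\{j_0,3D^3\}$ and $t_j=\lfloor(j^2-j)/\log_2D\rfloor$, and define
$$r_{j_1}=\diam K,\qquad r_{j+1}=4\Lambda^{2j+1}2^{-t_j}r_j.$$
Since $t_j$ grows quadratically, $4^{j^2}r_j\to0$. Consider the blocks $Z_{j,k}=\{(j^2,k,\ell):\ell\in S_j\}$. We claim that for $j\ge j_1$ and $0\le k<4^{j^2}$ there is a set $E_{j,k}$ of diameter $\le r_j$ which contains more than half of $Z_{j,k}$ and more than half of $Z_{j,k+1}$.

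This is trivial for $j=j_1$. Assume it for $j$, and write a given number $k'<4^{(j+1)^2}$ as $k'=k+u4^{j^2}$ with $0\le k<4^{j^2}$ and $0\le u<4^{2j+1}$. Identify $Z_{j,k}$ with $S_j$. Identify also $Z_{j+1,k'}\cup Z_{j+1,k'+1}$ with $R_j$, letting $(e,\ell')$ correspond to $((j+1)^2,k'+e,\ell')$. Then each map $\varphi_i$, $i\in I_j$, is a restriction of a map from $\F^{2j+1}$. Indeed, we apply $2j$ maps $f_{a,c}$ and then one map $g_a$, taking for the $a$'s the digits of $u$ and for the $c$'s the letters of $i$.

As $D^{t_j}\le Q_j$, the set $E_{j,k}\cap Z_{j,k}$ splits into sets $P_1,\dots,P_{Q_j}$ of diameter $\le2^{-t_j}r_j$. All sets $\varphi_i(P_q)$ have diameter $\le r_{j+1}/4$. By Lemma~\ref{l:random}, the space $R_j$ satisfies the assumption of Lemma~\ref{l:conc} with $\alpha=1/j$ and $r=r_{j+1}/4$. Since $\alpha<\frac14$, the set given by that lemma can serve as $E_{j+1,k'}$. This proves the claim.

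Consecutive sets $E_{j,k}$ and $E_{j,k+1}$ intersect, because each contains more than half of $Z_{j,k+1}$. Hence the distance between $Z_{j,0}$ and $Z_{j,4^{j^2}}$ is at most $4^{j^2}r_j$, which tends to zero. But these blocks converge to the two endpoints of $[0,1]$. So $\rho(0,1)=0$, which is a contradiction.
\end{proof}

\section{Rigid extensions of function systems}\label{s:rigid}

In this section we fix an arbitrary metric fractal $(K,\F)$ and construct a Banach fractal $X\supset K$ on which we can control all fractal structures. First we enlarge $K$ to a self-similar continuum $T$ with very few maps that preserve its cells. Then we add a sequence of arcs approaching $T$, which force the relevant self-maps of $X$ to preserve small cells. The use of a graph without symmetries to build a rigid space goes back to de Groot \cite{dG}.

Let $N=|\F|$. We assume that $\diam K\le1$ and fix $\lambda\in[\frac12,1)$ such that $\Lip(f)\le\lambda$ for all $f\in\F$.

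\subsection{Constructing the attractor $T$}
Put $r=N+12$. Three paths of lengths $1$, $2$ and $r-4$ issuing from a common vertex form a tree with $r$ vertices and no non-trivial automorphism. Let $V$ be its vertex set, and let $\bo,\bi\in V$ be adjacent in the tree. The complementary graph $\Gamma$ has the following properties:
\begin{itemize}
\item $\Gamma$ has no non-trivial automorphism, and $\bo,\bi$ are not adjacent in $\Gamma$;
\item each vertex has between $r-4$ and $r-2$ neighbors;
\item any two vertices have at least three common neighbors.
\end{itemize}
A {\em letter} is an ordered pair $a=(a^-,a^+)$ of vertices adjacent in $\Gamma$, called the {\em ends} of $a$. Among the letters with no end in $\{\bo,\bi\}$ choose $N$ {\em special} letters and one more letter $a_*$. We index the maps of $\F$ by the special letters, writing them as $f_a$.

Extend the metric of $K$ to $M=K\sqcup V$ as follows. The points $\bo$ and $\bi$ are at distance $2$ from each other and from all points of $K$, and all other new distances equal $1$. Let $B_a=\{\bo,\bi\}\cup K$ if $a$ is special, and $B_a=\{\bo,\bi\}$ otherwise. Putting $f_a(\bo)=a^-$ and $f_a(\bi)=a^+$, we get a $\lambda$-Lipschitz map $f_a:B_a\to M$ for every letter $a$.

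We extend these maps without creating new coincidences. For a word $u=a_1\dots a_n$ we write $F_u=F_{a_1}\circ\dots\circ F_{a_n}$; the empty word gives the identity.

\begin{lemma}\label{l:free}
There are a Banach space $E$ containing $M$ isometrically and $\lambda$-Lipschitz maps $F_a:E\to E$ extending the maps $f_a:B_a\to M$ such that
\begin{enumerate}
\item if $F_a(z)\in M$, then $z\in B_a$; in particular, if $F_a(z)\in K$, then $z\in K$ and $a$ is special;
\item $F_a(E)\cap F_b(E)\subset M$ for distinct letters $a,b$;
\item if $F_u(z)=F_u(z')$ and $z\ne z'$, then $z,z'\in K$ and the last letter of $u$ is special.
\end{enumerate}
\end{lemma}

\begin{proof}
All products below carry the maximum norm. Embed $M$ isometrically in $\ell_\infty$ and extend each $f_a$ coordinatewise to a $\lambda$-Lipschitz self-map of $\ell_\infty$. Let $P=\ell_\infty\times\IR$ and $P_a=B_a\times\{0\}$, and define a $1$-Lipschitz map $\delta_a:P\to\ell_\infty(P)$ by
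$$\delta_a(p)(p')=\max\{0,\dist(p',P_a)-\|p-p'\|\}.$$
Then $\|\delta_a(p)\|=\delta_a(p)(p)=\dist(p,P_a)$, so $\delta_a$ vanishes exactly on $P_a$. It is injective outside $P_a$: if $\delta_a(p)=\delta_a(p')\neq0$, then $p$ and $p'$ have the same positive distance to $P_a$, and evaluation at $p$ gives $\|p-p'\|=0$.

Let $Y$ be the space of bounded functions from the set of non-empty words to $\ell_\infty(P)$. Put $E=\ell_\infty\times Y$ and identify $M$ with $M\times\{0\}$. Define $F_a(x,y)=(f_a(x),y')$, where
$$y'(a)=\lambda\,\delta_a(x,\|y\|),\qquad y'(aw)=\lambda\,y(w)\ \mbox{ for non-empty words $w$},$$
and $y'$ vanishes on the words not starting with $a$. This map is $\lambda$-Lipschitz, and $y'=0$ if and only if $(x,y)\in B_a$. So $F_a$ extends $f_a|B_a$, and (1) and (2) hold.

If $F_a(x_1,y_1)=F_a(x_2,y_2)$, then $y_1=y_2$ and $\delta_a(x_1,\|y_1\|)=\delta_a(x_2,\|y_2\|)$. If the two points are distinct, it follows that both belong to $B_a$. By the definition of $f_a$, they then belong to $K$ and $a$ is special. This is (3) for one letter. The general case follows by induction, using (1).
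\end{proof}

Let $T\subset E$ be the attractor of the maps $F_a$. It contains $M$, since $M\subset\bigcup_aF_a(M)$. From now on we consider the maps $F_u$ as self-maps of $T$, unless stated otherwise. The set $T_u=F_u(T)$ is a {\em cell} of {\em order} $|u|$. An infinite word is an {\em address} of $z\in T$ if $z\in T_u$ for all its prefixes $u$.

Let $z_*$ be the fixed point of $F_{a_*}$. The points $F_u(z_*)$ will be called {\em simple}. By Lemma~\ref{l:free}(1), $z_*\notin M$, and hence no simple point belongs to $M$. By (2) and (3), a point of $T\setminus M$ has exactly one representation $F_a(z)$ with $z\in T$. Therefore $F_u(z_*)$ has the unique address $ua_*a_*\dots$, and it lies in $T_w$ only if $w$ is a prefix of this address. It follows that simple points form an infinite dense subset of each cell, and that $T_u\subset T_w$ if and only if $w$ is a prefix of $u$.

\begin{lemma}\label{l:dim}
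$\dim T\le\max\{1,\dim K\}$.
\end{lemma}

\begin{proof}
We use the countable sum theorem and the characterization of dimension by partitions, see \cite[\S\S1.5--1.7]{Eng}. Put $m=\max\{1,\dim K\}$. First observe that
\begin{equation}\label{e:two}
T_w\cap T_{w'}\subset F_w(\{\bo,\bi\})
\end{equation}
if $w$ ends with a non-special letter and neither of $w,w'$ is a prefix of the other. Indeed, write $w=pv$, where $p$ is the longest common prefix. If $F_w(z)\in T_{w'}$, then $F_v(z)\in M$ by Lemma~\ref{l:free}(2,3), and so $z\in\{\bo,\bi\}$ by Lemma~\ref{l:free}(1).

Let $A_0,A_1\subset T$ be closed sets at distance $>2\e>0$. Choose $n$ such that all cells of order $n$ have diameter $<\e$, and let $Z=\bigcup_{|u|=n}F_u(K)$. The maps with special letters send $K$ into $K$, and $F_w$ is injective if $w$ ends with a non-special letter. So each set $F_u(K)$ embeds in $K$, and $\dim Z\le m$. Hence $Z=Z_0\cup Z_1$ for some closed sets with $\dim(Z_0\cap Z_1)\le m-1$ such that $Z_i$ misses the closed $\e$-neighborhood of $A_{1-i}$.

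The space $T$ is the union of $Z$ and the cells $T_{uva}$, where $|u|=n$, the (possibly empty) word $v$ consists of special letters, and the letter $a$ is not special. The cell $T_{uv}$ meets $Z$. Assign $T_{uva}$ to one index $i$ such that $T_{uv}$ meets $Z_i$. Let $C_i$ be the union of $Z_i$ and the cells assigned to $i$. This set misses $A_{1-i}$, and it is closed because $\diam T_{uv}\to0$ as $|v|\to\infty$. Thus $C_0\cap C_1$ is a partition between $A_0$ and $A_1$.

Every point of $Z$ has an address in which all letters after the $n$th are special. So \eqref{e:two} shows that $C_0\cap C_1$ is the union of $Z_0\cap Z_1$ and a countable set. Consequently, $\dim(C_0\cap C_1)\le m-1$.
\end{proof}

\subsection{Maps preserving cells}

\begin{proposition}\label{p:cells}
Let $h:T\to T$ be a continuous map such that the image of each cell is a cell or a singleton. Then $h$ is constant or $h=F_u$ for some word $u$.
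\end{proposition}

\begin{proof}
Call a word $w$ {\em tight} if $h(T_w)$ is a cell and $h(T_{wa})\ne h(T_w)$ for all letters $a$. The proof has three steps.
\smallskip

1. Let $w$ be tight and $h(T_w)=T_u$. We show that $h(T_{wa})=T_{u\beta(a)}$ for some permutation $\beta$ of the letters, and that $h\circ F_w=F_u$ on $V$.

The sets $h(T_{wa})$ cover $T_u$, and each of them is a singleton or a proper subcell of $T_u$. For each letter $b$ the cell $T_{ub}$ has infinitely many simple points, so some $h(T_{wa})$ is a subcell of $T_{ub}$. Counting the letters, we get a permutation $\beta$ such that $h(T_{wa})$ is a subcell of $T_{u\beta(a)}$ for every $a$. This subcell must contain all simple points of $T_{u\beta(a)}$, and hence equals $T_{u\beta(a)}$.

Fix $x\in V$. For each letter $a$ having $x$ as an end we have $x\in T_a$, so $h(F_w(x))=F_u(z_a)$ for some $z_a\in T_{\beta(a)}$. There are at least $2(r-4)>N$ such letters. If one of the points $z_a$ were in $K$, then by Lemma~\ref{l:free}(3,1) all of them would be in $K$ and all the letters $\beta(a)$ would be special, which is impossible. By Lemma~\ref{l:free}(3), the points $z_a$ are therefore equal to a single point $\sigma(x)\notin K$. By (2) and (1) of that lemma, $\sigma(x)$ belongs to $V$ and is an end of each of these letters $\beta(a)$.

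The map $\sigma:V\to V$ is injective. Otherwise some vertex would be an end of at least $4(r-4)-2>2(r-2)$ letters. So $\sigma$ sends the two ends of any letter $a$ to the two ends of $\beta(a)$. Thus $\sigma$ is an automorphism of $\Gamma$, and hence is the identity.
\smallskip

2. Next we show that $w$ is tight whenever $h(T_w)$ is a cell, say $T_u$. By the uniform continuity of $h$, there is a longest word which has prefix $w$ and whose cell is mapped onto $T_u$. Every such longest word is tight. If $w$ is not tight, this word has the form $wvb$, where $b$ is a letter. Consider the reversed letter $\bar b=(b^+,b^-)$. By step 1,
$$h(F_{wv\bar b}(\bo))=h(F_{wvb}(\bi))=F_u(\bi),\qquad h(F_{wv\bar b}(\bi))=h(F_{wvb}(\bo))=F_u(\bo).$$
By Lemma~\ref{l:free}(3,1), the points $F_u(\bo)$ and $F_u(\bi)$ are distinct and do not lie in a common cell $T_{ua}$, since $\bo$ and $\bi$ are not adjacent. Hence $h(T_{wv\bar b})=T_u$, and $wv\bar b$ is also a longest word. So it is tight, and step 1 gives $h(F_{wv\bar b}(\bo))=F_u(\bo)$. This is a contradiction.
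\smallskip

3. Let $h(T_w)=T_u$. By steps 1 and 2, $h(T_{wa})=T_{u\beta(a)}$, and on $V$ we have both $h\circ F_w=F_u$ and $h\circ F_{wa}=F_{u\beta(a)}$. Evaluating the last equality at $\bo$ and $\bi$, we get $F_u(a^\pm)=F_u(\beta(a)^\pm)$, so $\beta(a)=a$.

If $h$ is not constant, then $h(T)=T_u$ for some $u$, and by induction $h(T_w)=T_{uw}$ for all words $w$. Since the diameters of cells tend to zero, $h=F_u$.
\end{proof}

\subsection{Detecting cells by Peano curves}
A {\em walk} is a word $a_1\dots a_L$ such that $a_1^-=\bo$, $a_L^+=\bi$, and $a_k^+=a_{k+1}^-$ for $k<L$. Since any two vertices have three common neighbors, the directed graph formed by the letters remains strongly connected after any two letters are deleted. So for each pair of distinct letters $b,b'$ we can fix a walk
$$W_{b,b'}=U\,b\,U'\,b'\,U''$$
in which each of the words $U,U',U''$ omits $b$ and $b'$ and contains all other letters. Let $\W$ be the finite set of these walks.

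For a walk $W=a_1\dots a_L\in\W$ and a path $\gamma:[0,1]\to E$ from $\bo$ to $\bi$, define a new path $R_W\gamma$ from $\bo$ to $\bi$ by
$$R_W\gamma\big(\tfrac{k-1+t}L\big)=F_{a_k}(\gamma(t)),\qquad1\le k\le L,\ \ t\in[0,1].$$
The operators $R_W$ are $\lambda$-Lipschitz in the uniform metric. Therefore, for each sequence $\xi=(\xi_0,\xi_1,\dots)\in\W^\w$ the paths $R_{\xi_0}\cdots R_{\xi_n}\gamma$ converge to a path $\gamma_\xi$. It is independent of $\gamma$ and depends continuously on $\xi$, and $\gamma_{W\xi}=R_W\gamma_\xi$.

The sequence $\xi$ determines a hierarchy of {\em basic intervals} labelled by words. The interval $[0,1]$ has the empty label. If a basic interval has label $w$ and $\xi_{|w|}=a_1\dots a_L$, then it is divided into $L$ equal closed intervals labelled $wa_1,\dots,wa_L$. On an interval labelled $w$, the path $\gamma_\xi$ is a reparametrization of $F_w\circ\gamma_{\xi'}$, where $\xi'$ is a tail of $\xi$. Every word occurs as a label, because each walk in $\W$ contains all letters. It follows that $\gamma_\xi([0,1])=T$ and that $\gamma_\xi$ maps each interval labelled $w$ onto $T_w$. In particular, $T$ is connected.

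A subset of $T$ will be called a {\em $\xi$-segment} if it equals $\gamma_\xi(J)$ for some closed, possibly degenerate, interval $J\subset[0,1]$.

\begin{proposition}\label{p:segments}
Let $O\subset\W^\w$ be the set of all sequences with prescribed first $m$ terms. If a set $A\subset T$ is a $\xi$-segment for every $\xi\in O$ and contains no cell of order $m$, then $A$ is a cell or a singleton.
\end{proposition}

\begin{proof}
First we prove the following statement.
\begin{itemize}
\item[$(*)$] If $p$ is a word with $|p|\ge m$, $b$ is a letter, and $A$ contains simple points $z\in T_{pb}$ and $z'\notin T_{pb}$, then $T_p\subset A$.
\end{itemize}
If $z'\in T_p$, let $b'$ be the letter with $z'\in T_{pb'}$. Otherwise let $b'$ be any letter different from $b$. Take $\xi\in O$ with $\xi_{|p|}=W_{b,b'}$, write $A=\gamma_\xi(J)$, and choose $t,t'\in J$ with $\gamma_\xi(t)=z$ and $\gamma_\xi(t')=z'$. As $z$ is simple, $t$ lies in a basic interval $I$ labelled $p$, and moreover in its subinterval labelled $pb$. As $z'$ is simple, $t'$ lies either outside $I$ or in its subinterval labelled $pb'$. In both cases $J$ contains the part of $I$ corresponding to one of the words $U,U',U''$. Hence $T_{pc}\subset A$ for all letters $c\notin\{b,b'\}$. Repeating the argument with simple points of $T_{pc}$ and $T_{pc'}$ for two such letters $c\ne c'$, we also get $T_{pb}\cup T_{pb'}\subset A$. This proves $(*)$.

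Now assume that $A$ is not a singleton. A non-degenerate closed interval is the closure of a union of basic intervals, so simple points are dense in $A$. Fix a simple point $z\in A$, and let $p$ be the longest prefix of its address such that $T_p$ contains all simple points of $A$. Then $A\subset T_p$. If $|p|<m$, then $(*)$ applies to the prefix of length $m$ of this address and gives a cell of order $m$ in $A$, contrary to the assumption. So $|p|\ge m$, and $(*)$ gives $A=T_p$.
\end{proof}

\subsection{The space $X$ and its fractal structures}
Fix $W_0\in\W$. For a finite sequence $\eta\in\W^{<\w}$ let $\gamma_\eta=\gamma_{\eta W_0W_0\dots}$ and $I_\eta=\{\eta\}\times[0,1]$. Put
$$X=T\sqcup\bigsqcup_{\eta\in\W^{<\w}}I_\eta.$$
The sets $T$ and $I_\eta$ will be called the {\em pieces} of $X$. Define a projection $\pi:X\to T$ and a height $\hbar:X\to[0,1]$ by $\pi(\eta,t)=\gamma_\eta(t)$ and $\hbar(\eta,t)=\lambda^{|\eta|}$, and by $\pi(z)=z$ and $\hbar(z)=0$ for $z\in T$.

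Choose $\alpha\in(0,1]$ with $|W_0|^{-\alpha}=\lambda$. If $|t-t'|\le|W_0|^{-n}$, then $\|\gamma_\emptyset(t)-\gamma_\emptyset(t')\|\le2\lambda^n\diam T$, so the path $\gamma_\emptyset$ is $\alpha$-H\"older. Consider the pseudometric
$$e(x,x')=\begin{cases}\lambda^{|\eta|}|t-t'|^\alpha&\mbox{if $x=(\eta,t)$ and $x'=(\eta,t')$},\\ \max\{\hbar(x),\hbar(x')\}&\mbox{otherwise},\end{cases}$$
and the metric $d(x,x')=\max\{\|\pi(x)-\pi(x')\|,e(x,x')\}$ on $X$. Each $I_\eta$ is a closed-and-open arc, and $d(x,\pi(x))=\hbar(x)$. Since only finitely many arcs have height above a given positive number, $X$ is compact. Its connected components are the pieces.

\begin{theorem}\label{t:rigid}
The space $X$ has the following properties:
\begin{enumerate}
\item $X$ is a Banach fractal;
\item $\dim X=\max\{1,\dim K\}$;
\item for every fractal structure $\G$ on $X$ there is $n\in\w$ such that for each word $w$ we have $F_w=g\circ F_v$ on $T$ for some $g\in\G^{<\w}$ and some word $v$ with $|v|\le n$.
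\end{enumerate}
\end{theorem}

\begin{proof}
1. For $W=a_1\dots a_L\in\W$ and $1\le k\le L$, let $f:X\to X$ be equal to $F_{a_k}$ on $T$, and let $f(\eta,t)=(W\eta,\frac{k-1+t}L)$. Then $\pi\circ f=F_{a_k}\circ\pi$ and $e(f(x),f(x'))\le\lambda\,e(x,x')$, so $\Lip(f)\le\lambda$. The images of these finitely many maps cover $X\setminus I_\emptyset$.

Define $\tau:X\to[0,1]$ by $\tau(\emptyset,t)=t$ and $\tau=0$ outside $I_\emptyset$. Then $|\tau(x)-\tau(x')|^\alpha\le d(x,x')$. On $I_\emptyset$ the metric $d$ is at most $C|t-t'|^\alpha$ for some constant $C$. If $q\in\IN$ and $Cq^{-\alpha}<1$, then the maps $x\mapsto(\emptyset,\frac{k-1+\tau(x)}q)$, $1\le k\le q$, are Banach contractions whose images cover $I_\emptyset$.
\smallskip

2. This follows from Lemma~\ref{l:dim} and the countable sum theorem.
\smallskip

3. For $g\in\G$ let $\Xi_g$ be the set of all $\xi\in\W^\w$ such that $g(T_v)$ is a $\xi$-segment for every word $v$. The set $\Xi_g$ is closed, because $\gamma_\xi$ depends continuously on $\xi$ and the space of closed subintervals of $[0,1]$ is compact. We claim that
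\begin{equation}\label{e:cover}
T=\bigcup\{g(T):g\in\G,\ \xi\in\Xi_g\}\quad\mbox{for every $\xi\in\W^\w$}.
\end{equation}

Fix $\xi$ and $t\in[0,1]$, and let $\xi|i$ be the initial part of $\xi$ of length $i$. The points $x_i=(\xi|i,t)$ converge to $\gamma_\xi(t)$. Since $\G(X)=X$, there are $g\in\G$ and points $y_i\in X$ such that $x_i=g(y_i)$ for infinitely many $i$. These points $y_i$ lie in pairwise distinct pieces, as their images do. Passing to a subsequence, we may assume that $y_i\in I_{\eta_i}$, that $|\eta_i|\to\infty$, and that $y_i$ converges to a point $y\in T$. Then $\gamma_\xi(t)=g(y)\in g(T)$.

To finish the proof of \eqref{e:cover} we check that $\xi\in\Xi_g$. Given a word $v$, use a basic interval labelled $v$ to find a subarc $C_i\subset I_{\eta_i}$ with $\pi(C_i)=T_v$. In the Hausdorff metric $C_i\to T_v$, and hence $g(C_i)\to g(T_v)$. By connectedness, $g(C_i)=\{\xi|i\}\times J_i$ for some closed interval $J_i$. Along a subsequence on which $J_i$ converges to an interval $J$, these sets converge to $\gamma_\xi(J)$. So $g(T_v)=\gamma_\xi(J)$, as required.

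The boundaries of the finitely many closed sets $\Xi_g$ are nowhere dense. Choose $\xi$ outside all of them and put $\G_0=\{g\in\G:\xi\in\Xi_g\}$. For some $m$, all sequences starting with $\xi|m$ belong to $\bigcap_{g\in\G_0}\Xi_g$. Take $k$ so large that for $g\in\G_0$ and $|v|=k$ the diameter of $g(T_v)$ is smaller than that of any cell of order $m$. By Proposition~\ref{p:segments}, each of these maps $g\circ F_v:T\to T$ sends cells onto cells or singletons. By Proposition~\ref{p:cells}, it is constant or equals some $F_u$.

Let $\mathcal U$ be the finite set of words $u$ arising in this way. By \eqref{e:cover}, the cells $T_u$, $u\in\mathcal U$, cover all but finitely many points of $T$. Put $n=\max_{u\in\mathcal U}|u|$. If $|w|>n$, then some simple point of $T_w$ lies in a cell $T_u$ with $u\in\mathcal U$, and so $w=uw'$ for some word $w'$. Consequently, $F_w=g_1\circ F_{w_1}$ for some $g_1\in\G$ and some word $w_1$. If $|w_1|>n$, we repeat this step. After $i$ steps we have
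$$F_w=g_1\circ\dots\circ g_i\circ F_{w_i},\quad\mbox{and thus}\quad T_w\subset g_1\circ\dots\circ g_i(X).$$
Since $\G$ is topologically contracting and $\diam T_w>0$, the process must stop. It stops at a word $w_i$ of length $\le n$.
\end{proof}

\section{Euclidean metrization of Banach fractals}\label{s:main}

In this section we combine the two constructions and give a negative answer to \cite[Problem 4.3]{BNS}.

\begin{theorem}\label{t:main}
There is a one-dimensional Banach fractal $X$ such that no fractal structure on $X$ consists of maps which are Lipschitz with respect to an admissible doubling metric. In particular, $X$ is not a Euclidean fractal.
\end{theorem}

\begin{proof}
Let $(K,\F)$ be the metric fractal of Theorem~\ref{t:K}, and let $X$ be the space built from it in Section~\ref{s:rigid}. By Theorem~\ref{t:rigid}(1,2), $X$ is a one-dimensional Banach fractal. Suppose that $\rho$ is an admissible doubling metric on $X$ and $\G$ is a fractal structure consisting of $\rho$-Lipschitz maps. Take $n$ from Theorem~\ref{t:rigid}(3) and define
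$$\hat\rho(z,z')=\max_{|v|\le n}\rho(F_v(z),F_v(z')),\qquad z,z'\in K.$$
This metric is continuous and $\hat\rho\ge\rho$, so it is admissible on $K$. It is doubling, because $(K,\hat\rho)$ embeds isometrically into a finite power of $(X,\rho)$ with the maximum metric.

Let $a$ be a special letter and $|v|\le n$. Then $F_{va}=g\circ F_{v'}$ for some $g\in\G^{<\w}$ and $|v'|\le n$, whence
$$\rho\big(F_v(f_a(z)),F_v(f_a(z'))\big)\le\Lip(g)\cdot\hat\rho(z,z')\quad\mbox{for $z,z'\in K$}.$$
Taking the maximum over the finitely many words $v$, we see that every map $f_a\in\F$ is $\hat\rho$-Lipschitz. This contradicts Theorem~\ref{t:K}.
\end{proof}

Edelstein contractions are $1$-Lipschitz, and finitely many of them form a topologically contracting system on any invariant compact set. Also, every one-dimensional compactum embeds in $\IR^3$. So Theorems~\ref{t:Hilbert} and \ref{t:main} imply:

\begin{corollary}
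There is a one-dimensional compact set $X\subset\IR^3$ such that
\begin{enumerate}
\item $X$ is homeomorphic to the attractor of a finite system of Banach contractions of $\ell_2$;
\item for no $n$ is $X$ homeomorphic to a set $A\subset\IR^n$ which is a finite union of its images under Edelstein contractions $A\to A$.
\end{enumerate}
\end{corollary}

The dimension of $X$ is the smallest possible, since zero-dimensional Banach fractals are Euclidean. We do not know whether the Menger--N\"obeling theorem has an analogue within the class of Euclidean fractals.

\begin{problem}
Is there $n$ such that every one-dimensional Euclidean fractal is homeomorphic to the attractor of a finite system of Banach contractions of $\IR^n$?
\end{problem}

\section{Banach metrization outside the attractor}\label{s:outside}

In this section we consider \cite[Problem 6.16]{BKNNS}. It asks whether a topologically contracting system on a compact metrizable space can be made Banach contracting whenever its restriction to the attractor can. The answer is negative. As in Section~\ref{s:doubling} and in \cite{Kam}, the obstruction is a sequence of chains whose lengths are forced to tend to zero.

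\begin{example}
There is a topologically contracting system $\F=\{f_0,f_1\}$ on a compact set $Y\subset\IR^2$ which acts on its attractor by similarities of ratio $\frac12$, but is Banach contracting for no admissible metric on $Y$.
\end{example}

\begin{proof}
Let $Y$ be the union of the segment $[0,1]\times\{0\}$ and the rows $Y_m=\{(\frac km,\frac1m):k=0,\dots,m\}$, $m\ge1$. For $a\in\{0,1\}$ put
$$f_a(t,0)=\big(\tfrac{t+a}2,0\big),\qquad f_a\big(t,\tfrac1m\big)=\Big(\tfrac1{m+1}\big\lfloor(m+1)\tfrac{t+a}2\big\rfloor,\tfrac1{m+1}\Big).$$
These maps are continuous. The second coordinate of a composition of $n$ of them is at most $\frac1{n+1}$. Its first coordinate differs from an affine function of $t$ with slope $2^{-n}$ by at most $\sum_{i=1}^n2^{i-n}/(i+1)$, which tends to zero. So $\F$ is topologically contracting, and its attractor is the segment.

Both maps send neighboring points of $Y_m$ to equal or neighboring points of $Y_{m+1}$. Moreover, $f_0(0,\frac1m)=(0,\frac1{m+1})$, $f_0(1,\frac1m)=f_1(0,\frac1m)$, and $f_1(1,\frac1m)=(1,\frac1{m+1})$. Hence every pair of neighbors in $Y_{m+1}$ is the image of a pair of neighbors in $Y_m$. If both maps had Lipschitz constant at most $c<1$ for an admissible metric $\rho$, we would get
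$$\rho\big((0,\tfrac1m),(1,\tfrac1m)\big)\le mc^{m-1}\diam_\rho Y\to0.$$
Then $\rho((0,0),(1,0))=0$, which is impossible.
\end{proof}

Finally, Theorem~\ref{t:Hilbert} and the metrization theorem of \cite{BKNNS} and \cite{MM} suggest the following question.

\begin{problem}
Is every topological fractal homeomorphic to a compact set $A\subset\ell_2$ which is a finite union of its images under Edelstein contractions $A\to A$?
\end{problem}

\end{document}
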